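\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\step}[1]{\medskip\noindent{\sl #1.}\ }
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Conformally flat manifolds]{Conformally flat manifolds\\ beyond nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed, monotone, scale-invariant pointwise curvature conditions under which the Carron--Herzlich classification of complete conformally flat manifolds holds. It is enough, for instance, that the least sectional curvature through each direction be at least $-\Lambda$ times the largest one, for some constant $\Lambda$. This allows the scalar curvature to change sign. We also find the exact range of validity of the conformal classification of the universal coverings, due to S.~Zhu for nonnegative Ricci curvature.
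\end{abstract}

\maketitle

This paper is about the curvature conditions that force a complete conformally flat manifold to be either topologically simple or metrically rigid. Manifolds are smooth, connected and of dimension $n\geq3$, and conformal flatness is meant locally.

After work of M.-H.~Noronha \cite{No} in the compact case, S.~Zhu \cite{Zhu} showed that if $\Ric\geq0$, the universal covering is conformal to $\SS^n$ or $\R^n$, or is a round cylinder. G.~Carron and M.~Herzlich \cite{CH} then classified the manifolds themselves. Later work has given finer information on the metrics in their list: asymptotics \cite{MQ}, gap theorems \cite{HL} and Cohn-Vossen inequalities \cite{De,Ma}. To our knowledge, the classification itself has not been obtained under a weaker pointwise hypothesis. Its proof uses the Schoen--Yau theory of the developing map \cite{SY}, volume comparison and the splitting theorem, none of which is available for the metrics considered here.

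For a unit vector $v$, let $K_{\min}(v)$ and $K_{\max}(v)$ be the least and the largest sectional curvatures of planes containing $v$. We prove:

\begin{maintheo}\label{A}
Let $(M,g)$ be complete and conformally flat. Assume that, for some constant $\Lambda\geq0$,
\[ K_{\min}(v)+\Lambda\,K_{\max}(v)\geq0\quad\text{for every unit vector }v. \]
Then $M$ is of exactly one of the following types:

{\upshape1.} non-flat and globally conformal to $\R^n$;

{\upshape2.} globally conformal to a spherical spaceform;

{\upshape3.} locally isometric to a round cylinder $\R\times\SS^{n-1}$;

{\upshape4.} flat.
\end{maintheo}

The list is that of \cite{CH}. Nonnegative Ricci curvature implies the hypothesis with $\Lambda=n-2$, whereas the scalar curvature can be negative somewhere as soon as $\Lambda>2/(n-2)$. By compactness, a closed conformally flat manifold in which each tangent vector lies in \emph{one} plane of positive curvature is conformal to a spherical spaceform. The limiting condition $K_{\max}\geq0$ is not sufficient, as $\HH^{n-1}\times\R$ shows.

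\smallskip

In fact the exact threshold can be found. Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of the Schouten tensor $A=\frac1{n-2}\big(\Ric-\frac{\Scal}{2(n-1)}g\big)$, which determines the whole curvature. By a \emph{curvature cone} we mean a nonempty closed set $\Gamma\subset\R^n$ that is invariant under permutations and positive dilations and satisfies $\Gamma+[0,\infty)^n\subset\Gamma$. No convexity is assumed. A metric is \emph{$\Gamma$-curved} if $(\lambda_1,\dots,\lambda_n)\in\Gamma$ everywhere. For $y\geq0$, put
\[ \omega(y)=\sup\{x\in[0,1]:\ (-1+y,\,1-x,\,1,\dots,1)\in\Gamma\},\]
with $\sup\emptyset=0$. This nondecreasing function describes $\Gamma$ near $(-1,1,\dots,1)$, the curvature of the cylinder. Consider the conditions:

\smallskip
(a) $\Gamma$ contains neither $(-1,-1,1,\dots,1)$ nor any $(-1-\eps,1,\dots,1)$, $\eps>0$;

(b) $\Gamma$ contains no $(-1,-\eps,1,\dots,1)$ and no $(-1-\eps,1,\dots,1)$, $\eps>0$;

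(c) $\displaystyle\int_0^1\frac{dy}{y+\omega(y)}=\infty$.

\smallskip\noindent
Since (c) forces $\omega(0)=\omega(0^+)=0$, we have (c) $\Rightarrow$ (b) $\Rightarrow$ (a).

\begin{maintheo}\label{B}
Let $\Gamma$ be a curvature cone, and $\mathcal M_\Gamma$ the class of complete conformally flat $\Gamma$-curved manifolds.

{\upshape(i)} Every $M\in\mathcal M_\Gamma$ has universal covering conformal to $\SS^n$, $\R^n$ or $\R\times\SS^{n-1}$ if and only if {\upshape(a)} holds.

{\upshape(ii)} Every $M\in\mathcal M_\Gamma$ is of type $1$, $2$ or $4$, or has universal covering conformal to $\R\times\SS^{n-1}$, if and only if {\upshape(b)} holds.

{\upshape(iii)} Every $M\in\mathcal M_\Gamma$ is of type $1$, $2$, $3$ or $4$ if and only if {\upshape(c)} holds.
\end{maintheo}

The curvature of the plane spanned by orthonormal vectors $v,w$ is $A(v,v)+A(w,w)$. The hypothesis of Theorem~\ref{A} therefore reads $(\lambda_1+\lambda_2)+\Lambda(\lambda_1+\lambda_n)\geq0$. For this cone $\omega(y)\leq(1+\Lambda)y$, so Theorem~\ref{A} follows from (iii).

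Dropping convexity is essential. Averaging $\lambda_2,\dots,\lambda_n$ shows that a convex cone satisfying (a) already imposes $\Ric\geq0$; this is the case of the cones $\sigma_1,\dots,\sigma_k\geq0$ with $k\geq n/2$ \cite{GVW}. Non-convex cones have been studied by B.~Chu, Y.Y.~Li and Z.~Li \cite{CLL}, who obtained necessary and sufficient conditions for Liouville theorems for \emph{equations} on $\R^n$. Here we have only an inequality, and the developing map is not known to be injective.

Our proof compares $g$ with the canonical metric of R.~Kulkarni and U.~Pinkall \cite{KP}, by a maximum principle of Omori--Yau type. Completeness is used through Ekeland's argument \cite{Ek} and a local estimate proved in the appendix.

\section{Examples and necessity of the conditions}

We first prove the ``only if'' parts of Theorem~\ref{B}. Recall that
\begin{equation}\label{conf}
A_{e^{2u}g_0}=A_{g_0}-\nabla^2u+du\otimes du-\tfrac12|du|^2g_0 .
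\end{equation}
Take $g_0$ Euclidean and $u=-v(t)$ with $t=\log\rho$, and put $a=\dot v$, $m=a-a^2/2$. Up to a positive factor, the eigenvalues are
\begin{align}
&(\dot a-m,\ m,\dots,m)&&\text{if $\rho$ is the distance to a point,}\label{point}\\
&(\dot a-m,\ -a^2/2,\ m,\dots,m)&&\text{if $\rho$ is the distance to a line.}\label{line}
\end{align}

\step{Failure of (a) or (b)} Suppose that $(-1-\eps,1,\dots,1)\in\Gamma$. Writing $a=2/(1+e^{-w})$ turns \eqref{point} into $m(\dot w-1,1,\dots,1)$. The round sphere is $w=2t$ and the cylinder is $w=0$. Given $t_0\ll0$, choose $w$ with $\dot w\geq-\eps$, equal to $2t$ for $t\geq t_0$ and to $0$ near $-\infty$. This replaces a small ball of the sphere by a cylindrical end. Doing so at three points gives a simply connected element of $\mathcal M_\Gamma$ with three ends.

If $(-1,-1,1,\dots,1)\in\Gamma$, then $\HH^2\times\SS^{n-2}$ belongs to $\mathcal M_\Gamma$ and violates (i).

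If $(-1,-\eps,1,\dots,1)\in\Gamma$, take in \eqref{line} a nondecreasing function $a\not\equiv0$ that vanishes near $-\infty$ and is at most $\min(\eps,1)$. The metric is complete, $\Gamma$-curved and non-flat. It descends to $\SS^1\times\R^{n-1}$, which violates (ii).

\step{Failure of (c)} If the integral converges, then $y/(y+\omega(y))\to0$ as $y\to0$. So $\omega(y)\geq3y$ for small $y$, and $\sum_j 2^{-j}/\omega(2^{-j})<\infty$.

There is then an arbitrarily small smooth function $y\geq0$, $y\not\equiv0$, compactly supported in $(0,\pi/4)$, with $y'\geq-\omega(y)/4$. Indeed, let $y$ rise from $0$ to $2^{-j_0}$, with $j_0$ large. For each $j\geq j_0$, let it descend from $2^{-j}$ to $2^{-j-1}$ along a rescaled copy of a fixed smooth step, on an interval of length $C2^{-j}/\omega(2^{-j-1})+j^{-2}$. These lengths are summable, and the terms $j^{-2}$ make all derivatives tend to $0$.

Let $\rho$ be the distance to a point of $\SS^{n-1}$, and let $f=f(\rho)$ satisfy $f'=-y$. The eigenvalues of $e^{2f}(dt^2+g_{\SS^{n-1}})$ are proportional to
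\[ (-1-y^2,\ \ 1+2y'+y^2,\ \ 1+2y\cot\rho-y^2,\ \dots,\ 1+2y\cot\rho-y^2). \]
Where $y>0$, this vector dominates $(1+\frac32y)(-1+y,1-\omega(y),1,\dots,1)\in\Gamma$. Where $y=0$, it equals $(-1,1,\dots,1)$, which is in $\Gamma$ by closedness. We obtain a $\Gamma$-curved metric on $\SS^1\times\SS^{n-1}$. It is neither flat nor locally a cylinder, since its eigenvalues do not all have the same absolute value.

\step{Negative scalar curvature in Theorem~\ref{A}} Let $\Lambda>2/(n-2)$ and fix $s$ with $1/n<s<\Lambda/(2+2\Lambda)$. In \eqref{point}, let $a$ increase from $0$ near $-\infty$ to $1/2$. The metric on $\R^n$ is complete, with nonnegative sectional curvature. By making $m/\dot a$ small at a point $z_0$, we arrange that the Euclidean eigenvalues of $A$ there are close to $\kappa(0,\dots,0,1)$ for some $\kappa>0$.

A slow logarithmic cut-off of $|z|^2/2$ gives a compactly supported $\chi$ whose Hessian is $I$ at $0$ and is everywhere close to $\{cI:0\leq c\leq1\}$. Add $s\kappa\delta^2\chi((z-z_0)/\delta)$ to $u$, with $\delta$ small. On the support of the perturbation, the eigenvalues are close to $\kappa(-s',\dots,-s',1-s')$ with $0\leq s'\leq s$, and $s'=s$ at $z_0$. The hypothesis of Theorem~\ref{A} still holds, and $\Scal(z_0)<0$.

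\section{The proof}

Assume (a), let $M\in\mathcal M_\Gamma$, and let $(X,g)$ be its universal covering. The main task is to prove (i); parts (ii) and (iii) then follow from barrier arguments. Unless stated otherwise, constants $C$ depend only on $n$. By monotonicity of $\Gamma$, condition (a) gives
\begin{equation}\label{sum}
\lambda_1+\lambda_n\geq0\quad\text{on }\Gamma .
\end{equation}

Let $h=|dz|^2/|z|^2=dt^2+g_{\SS^{n-1}}$ be the cylinder metric, with $t=\log|z|$. Write $A[\psi]$ for the eigenvalues, relative to $h$, of the Schouten tensor of $e^{2\psi}h$. By \eqref{conf}, if $F-\psi$ has a local minimum at a point where $A[F]\in\Gamma$, then $A[\psi]\in\Gamma$ there. We fix a unit vector $\ee$ and put $H=\{\langle z,\ee\rangle>0\}$.

\step{The Kulkarni--Pinkall metric} We recall the construction of \cite{KP} in the form we need. A \emph{coordinate} is a developing map $z:X\to\SS^n=\R^n\cup\{\infty\}$; any two differ by a M\"obius map. A domain $\Omega\subset\SS^n$ \emph{lifts at $x$} if $z$ has a continuous section $s:\Omega\to X$ passing through $x$. A point $p\in\partial\Omega$ is an \emph{obstruction} for $s$ if $s$ does not extend to a neighbourhood of $p$.

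Balls are open round balls of $\SS^n$, and annuli are M\"obius images of $\{a<|z|<b\}$, with $0\leq a<b\leq\infty$. A ball meets a ball or an annulus in a connected set, as one sees by slicing with the spheres $|z|=r$. Hence:

\smallskip
$(*)$ \emph{Let $\Omega,\Omega'$ be two balls, or a ball and an annulus. Sections over them that agree at one point glue together. In particular, no obstruction for one of them lies in the domain of the other.}
\smallskip

Let $K_x$ be the complement of the union of all balls that lift at $x$. By $(*)$, $\SS^n\setminus K_x$ lifts at $x$, and $K_x$ contains the obstructions of any section through $x$ over a ball or an annulus. If the domain of a section is the complement of finitely many obstructions, its image is open and closed, hence is $X$. So $X$ is conformal to $\SS^n$ or $\R^n$ as soon as some $K_x$ has at most one point. Until (i) is proved, we exclude these two cases.

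Let $K$ be a compact set with at least two points, and $z\notin K$. Let $\sigma_K(z)$ be the least value at $z$ of the Poincar\'e metrics of the balls containing $z$ and missing $K$. After inversion at $z$, the complement of the optimal ball is the smallest closed Euclidean ball containing the image of $K$. If $R$ is its radius, then $\sigma_K(z)=4R^2|dz|^2$. Thus $\sigma_K(z)$ is increasing in $K$ and continuous in $(K,z)$, and $\sigma_{\{0,\infty\}}=h$.

For $K\subset\partial H$, let $\hull K\subset H$ be its hyperbolic convex hull. If $\zeta'\in\partial H$ and $\zeta'+\zeta_0\ee\in\hull K$, then
\begin{equation}\label{hull}
\sigma_K(z)\geq4\zeta_0^2\,\big(|z-\zeta'|^2+\zeta_0^2\big)^{-2}|dz|^2\qquad(z\in H).
\end{equation}
Indeed, $(\zeta',\zeta_0)$ lies in the convex hull of $K$ in $\HH^{n+1}=\R^n\times\R_+$. Inversion at $z$ sends this point to height $\zeta_0/(|z-\zeta'|^2+\zeta_0^2)$, and sends the hull into a half-ball of radius $R$.

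Define $\sigma(x)$ as the pull-back of $\sigma_{K_x}(z(x))$, and write
\[ g=e^{2f}\sigma . \]
Let $\Sigma_x$ be the set of points of $K_x$ on the boundary of the optimal ball. Each of them is an obstruction for this ball. Otherwise, a smaller ball containing $z(x)$ and internally tangent at that point could be slightly enlarged and would still lift.

The centre of a smallest enclosing ball lies in the convex hull of the contact points. So, in the Klein model of the optimal ball centred at $z(x)$, we have $0=\sum_{i=0}^nw_ip_i$ with $p_i\in\Sigma_x$, $w_i\geq0$, $\sum w_i=1$ and $w_0\geq1/(n+1)$. The hull therefore contains the segment $[-p_0/n,p_0/n]$. Consequently we can fix, for each $x$, a coordinate $z_x$ in which
\[ z_x(x)=\ee,\quad\text{the optimal ball is }H,\quad \hull\Sigma_x\supset\{e^t\ee:|t|\leq1/n\}.\]
Let $s_x$ be the section over $H$, and put $t_x=\log|z_x|$, $h_x=z_x^*h$ and $U_x=s_x(B(\ee,\frac1{2n}))$. We have $\Sigma_x\subset K_y$ for all $y\in s_x(H)$. Applying \eqref{hull} with $\zeta'=0$, $\zeta_0=|z|$, and comparing with the Poincar\'e metric of $H$, we get
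\begin{equation}\label{bar}
h_x\leq\sigma\leq2h_x\ \text{ on }U_x,\qquad \sigma(x)=h_x(x).
\end{equation}
In particular $f$ is locally bounded.

Apply Proposition~\ref{local} to $e^{-2f(x)}g$ on $U_x$. It gives $r_0=r_0(n)$ such that $U'_x=s_x(B(\ee,r_0))\subset U_x$ has the following property:
\begin{equation}\label{reach}
\begin{gathered}
\text{if $f\geq f(x)-1$ on $U_x\cap B_g(x,e^{f(x)})$,}\\
\text{then $U'_x\subset B_g(x,e^{f(x)})$.}
\end{gathered}
\end{equation}

\step{Necks} Let $\tau(x)\geq0$ be the supremum of the $T$ such that the annulus $\{|t_x|<T\}$ lifts at $x$, or $0$ if there is none.

A \emph{neck} consists of a coordinate $z$, an annulus $\Omega=\{a<|z|<b\}$ and a section $s$ over $H\cup\Omega$, subject to two conditions. The points $0$ and $\infty$ are obstructions for $s|_H$, and each component of $\partial\Omega$ contains an obstruction for $s|_\Omega$. We denote the neck by $N=s(\Omega)$ and put $t_N=\log|z|$ on $N$. The \emph{depth} of a point of $N$ is $\min(t_N-\log a,\,\log b-t_N)$.

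\begin{lem}\label{neck}
Assume that $X$ is not conformal to the cylinder. Then $\tau$ and all depths are finite, and there is $C_0=C_0(n)$ such that:

{\upshape(1)} If $x\in N$ has depth $\theta\geq C_0$, then $U_x\subset N$ and $|\tau(x)-\theta|\leq C_0$. Moreover, for one choice of sign, $t_N-t_N(x)\pm t_x=O(e^{-\theta})$ in $C^2(U_x,h_x)$.

{\upshape(2)} If $\tau(x)\geq C_0$, then $x$ lies in a neck at depth at least $\tau(x)-C_0$.

{\upshape(3)} $\tau(y)\leq\tau(x)+C$ for all $y\in U_x$.
\end{lem}

\begin{proof}
An infinite depth, or an infinite $\tau(x)$, gives a section over $\R^n\setminus\{0\}$ with two obstructions, and then $X$ is the cylinder.

(1) After a dilation and possibly an inversion, $|z(x)|=1$, $a=e^{-\theta}$ and $b\geq e^\theta$. The set $K_x$ misses $B(z(x),\frac12)$, and it contains obstructions $p_0,q_0$ with $|p_0|=a$, $|q_0|=b$. So the optimal ball of $x$, and the M\"obius map from $z$ to $z_x$, stay in compact families depending only on $n$.

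By $(*)$, $\Sigma_x$ misses $\Omega$. In the Klein model centred at $x$, it thus lies in two sets of diameter $O(e^{-\theta})$, and its hull is $O(e^{-\theta})$-close to a chord joining them. This hull contains a segment of fixed length, centred at the origin, of the diameter whose ends are the poles of $t_x$. Hence, in the coordinate $z$, these poles $p,q$ satisfy $|p|,|q|^{-1}\leq Ce^{-\theta}$, and
\[ \pm t_x=\log|z-p|-\log\big(|z-q|/|q|\big)+\text{const},\qquad \text{const}=O(e^{-\theta}). \]
This gives $U_x\subset N$, the $C^2$ estimate, and $\tau(x)\geq\theta-C$.

Suppose that $\tau(x)>\theta+2$. There is then a section $s'$ through $x$ over an annulus containing $E=\{|z|\leq1,\ |z-p|>a/4\}$. It agrees with $s$ on the connected set $E\cap\Omega$. One of the points $p_0$ and $0$ is interior to $E$. If it is $p_0$, then $s'$ extends $s|_\Omega$ across $p_0$. If it is $0$, then $s'$ and $s|_H$, which agree at $\ee$, contradict $(*)$. So $\tau(x)\leq\theta+2$.

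(2) The set $\Sigma_x$ misses $\{|t_x|<\tau(x)\}$. It meets both complementary components, since its hull contains $\ee$. Choose one of its points in each, and send them to $0$ and $\infty$ by a M\"obius map close to the identity that preserves $H$. In the new coordinate, the annulus $\{|t|<\tau(x)-C\}$ lifts at $x$. The largest concentric annulus to which this section extends defines a neck.

(3) By (1), $\sigma\geq\frac12dt_N^2$ at points of depth at least $C_0$, if $C_0$ is large. By \eqref{bar}, $y$ is joined to $x$ by a path of $\sigma$-speed at most $1$ defined on $[0,1]$. If $\tau(y)\geq2C_0+2$, then $x$ therefore lies in the neck given by (2) for $y$, at depth at least $\tau(y)-C_0-2$. Now apply (1).
\end{proof}

\step{Almost minimal points} Call $x$ \emph{$R$-minimal} if $f(y)\geq f(x)-1/R$ for all $y$ with $\tau(y)\leq R$ and $d_g(x,y)\leq Re^{f(x)}$. The next lemma shows that the infimum of $f$ cannot escape along the necks.

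\begin{lem}\label{min}
If $X$ is conformal to the cylinder, then $\sigma=h$ and $f$ attains its minimum. Otherwise, there is $T$ such that for every $R$ some $R$-minimal point satisfies $\tau\leq T$.
\end{lem}

\begin{proof}
Let $L\geq C_0$ be a large dimensional constant. Call $(x,\theta)$ \emph{admissible} if either $\theta=L$ and $\tau(x)\leq L+C_0$, or $\theta\geq L$ is the depth of $x$ in some neck. By Lemma~\ref{neck}, every $x$ belongs to an admissible pair with $\theta\leq\max(L,\tau(x)+C_0)$, and every admissible pair has $\tau(x)\leq\theta+C_0$.

On the cylinder, $K_x\supset\{0,\infty\}$ and all half-spaces bounded by hyperplanes through $0$ lift. Hence $\sigma=h$ and $t_x=\pm(t-t(x))$. There we define the admissible pairs to be $(x,\max(L,|t(x)|))$, and $|t|$ plays the role of the depth.

In both cases, if $(x,\theta)$ is admissible, each $y\in U_x$ belongs to an admissible pair $(y,\theta')$ with $\theta'\leq\theta+C$.

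For small $\eps,\eta>0$, put $k(\theta)=\theta+\log\theta$ and $P(x,\theta)=e^{f(x)+\eps k(\theta)}$. Starting from any admissible pair, replace $(x,\theta)$ by an admissible $(y,\theta')$ as long as one violates
\begin{equation}\label{eke}
P(y,\theta')>P(x,\theta)-\eta\big(d_g(x,y)+e^{f(x)}\big).
\end{equation}
If this went on forever, the points would form a Cauchy sequence along which $f\to-\infty$. This is impossible, as $g$ is complete and $f$ is locally bounded. We thus reach a pair $(x,\theta)$ for which \eqref{eke} holds for all admissible $(y,\theta')$. The hypothesis of \eqref{reach} is then satisfied, so $d_g(x,\cdot)<e^{f(x)}$ on $U'_x$.

We claim that $\theta<L+1$ if $\eta$ is small in terms of $\eps$. Suppose not. Let $\vartheta=\pm t_N+\text{const}$ be the branch of the depth that equals $\theta$ at $x$. On $U_x$, the depth lies between $L$ and $\vartheta$, and $|\vartheta-\theta|\leq\frac12$. Write $g=e^{2F+2f(x)}h_x$ on $U_x$, so that $F(x)=0$ and $F\geq f-f(x)$. By \eqref{eke},
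\[ F+\eps k(\vartheta)\geq\eps k(\theta)-\zeta\ \text{ on }U'_x,\qquad\zeta=4\eta e^{-\eps\theta}. \]
Hence $F-\psi$ has a local minimum in $U'_x$, where $\psi=-\eps k(\vartheta)-8\zeta r_0^{-2}|z_x-\ee|^2$.

For a function $W(t)$ with small derivatives, $A[W]$ has $\lambda_1+\lambda_n=-W''$. So \eqref{sum} and Lemma~\ref{neck}(1) give
\[ 0\leq-\eps(\theta+1)^{-2}+C\big(\eps e^{-\theta}+\eta e^{-\eps\theta}\big), \]
with $C$ independent of $L$. This fails for all $\theta\geq L$ if $L$ is large and $\eta$ is small in terms of $\eps$. The claim follows.

On the cylinder, $P$ has decreased from an arbitrary initial pair $(x_0,\theta_0)$. Hence $\min_{|t|\leq L+1}f\leq f(x_0)+\eps k(\theta_0)$, and we let $\eps\to0$. In the other case, $\tau(x)\leq L+1+C_0$, and \eqref{eke} shows that $x$ is $R$-minimal once $\eps$ and $\eta$ are small enough.
\end{proof}

\step{The universal covering} Suppose now that $X$ is not conformal to the cylinder either. We shall reach a contradiction, which proves (i).

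Call $(y_j)$ a \emph{minimal sequence} if $\tau(y_j)$ is bounded and $y_j$ is $R_j$-minimal with $R_j\to\infty$. We work in the coordinates $z_{y_j}$, write $s_j=s_{y_j}$, and define $F_j$ on $B(\ee,r_0)$ by
\[ s_j^*g=e^{2F_j+2f(y_j)}h. \]
By Lemma~\ref{neck}(3) and \eqref{reach}, for large $j$,
\begin{equation}\label{near}
d_g(y_j,\cdot)<e^{f(y_j)}\quad\text{and}\quad f\geq f(y_j)-1/R_j\quad\text{on }U'_{y_j}.
\end{equation}
Put $v(b)=\inf\{\liminf F_j(b_j):b_j\to b\}$. This function is lower semicontinuous with values in $[0,\infty]$, and $v(\ee)=0$. Since $\Gamma$ is closed, the usual stability of local minima gives
\begin{equation}\label{visc}
A[\psi]\in\Gamma\ \text{ at every finite local minimum of $v-\psi$, for $\psi\in C^2$.}
\end{equation}

\begin{lem}\label{third}
Let $(y_j)$ be a minimal sequence and $V$ a neighbourhood of $\ee$. Suppose that $r_j\in K_y$ for all $y\in s_j(V)$, and that $r_j\to r\in\partial H$. Then $r\in\{0,\infty\}$.
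\end{lem}

\begin{proof}
Suppose not, and pass to a subsequence along which $\Sigma_{y_j}\cup\{r_j\}$ has a Hausdorff limit $K\subset\partial H$. By \eqref{near}, $e^{2v}h\geq\sigma_K$ near $\ee$.

Let $\xi=\langle z,r\rangle/|r|$, and let $\rho$ be the distance to the line $\R r$. The hull of $K$ contains the triangle spanned by $r$ and the segment $\{e^t\ee:|t|\leq1/n\}$. So it contains $\xi r/|r|+\rho\,\ee$ whenever $z$ is near $\ee$ and $\xi\geq0$. By \eqref{hull},
\[ v\geq\beta:=\log(|z|/\rho)\geq0\quad\text{on a small closed half-ball }V^+\subset\{\xi\geq0\} \]
centred at $\ee$. Now $e^{2\beta}h=|dz|^2/\rho^2$ is the metric of $\HH^2\times\SS^{n-2}$, so $A[\beta]\notin\Gamma$ by (a). By \eqref{visc}, after shrinking $V^+$, we have $v>\beta$ on $V^+\cap\{\xi>0\}$.

Let $\psi=\xi-|z-\ee|^2$. For small $\eps>0$, we have $v\geq\beta+\eps\psi$ on $\partial V^+$, and $A[\beta+\eps\psi]\notin\Gamma$ on $V^+$. By \eqref{visc}, the inequality holds throughout $V^+$. As $v\geq0$, it follows that $v\geq\eps\max(\xi,0)-\eps|z-\ee|^2$ near $\ee$.

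For every $Q>0$, the function $\frac\eps2\xi+Q\xi^2-\eps|z-\ee|^2$ therefore touches $v$ from below at $\ee$. As $Q\to\infty$, its $\lambda_1$ tends to $-\infty$ while its $\lambda_n$ stays bounded. This contradicts \eqref{visc} and \eqref{sum}.
\end{proof}

\begin{lem}\label{move}
Let $(y_j)$ be a minimal sequence and let $v(b)=0$. Along a subsequence, there are $b_j\to b$ such that $y'_j=s_j(b_j)$ is a minimal sequence, and the M\"obius maps $M_j$ from $z_{y_j}$ to $z_{y'_j}$ converge to an isometry of $h$.
\end{lem}

\begin{proof}
Choose $b_j\to b$ with $F_j(b_j)\to0$. By \eqref{bar} and \eqref{near}, $f(y'_j)-f(y_j)\to0$ and $\sigma(y'_j)/h(b_j)\to1$. Together with \eqref{near} and Lemma~\ref{neck}(3), this shows that $(y_j')$ is minimal.

By Lemma~\ref{third}, and since $\ee\in\hull\Sigma_{y_j}$, the sets $\Sigma_{y_j}$ converge to $\{0,\infty\}$. The optimal ball of $y'_j$ misses $\Sigma_{y_j}$, and its Poincar\'e metric at $b_j$ tends to $\sigma_{\{0,\infty\}}(b)$. By uniqueness of smallest enclosing balls, it converges to $\{\langle z,b\rangle>0\}$. So a subsequence of $M_j$ converges to a M\"obius map $M_\infty$ that sends $0$ and $\infty$ into $\partial H$.

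The points of $M_j(\Sigma_{y_j})$ satisfy the hypothesis of Lemma~\ref{third} for the sequence $(y'_j)$. Hence $M_\infty$ preserves $\{0,\infty\}$.
\end{proof}

We now measure lengths on $\R\times\SS^{n-1}$ with the Finsler norm $(dt^4+g_{\SS^{n-1}}^2)^{1/4}$. The associated distance is $d=(|t-t'|^4+\alpha^4)^{1/4}$, where $\alpha$ is the spherical distance. Let $\ell(y)$ be the infimum of the lengths of paths from $\ee$ that cannot be lifted by $z_y$ starting at $y$. Then
\[ \max(\pi/2,\tau(y))\leq\ell(y)\leq\tau(y)+2\pi . \]
The first inequality holds because $H$ and $\{|t_y|<\tau(y)\}$ lift. For the second, cover $\{|t|<\ell(y)-2\pi\}$ by the two regions lying over the caps of radius $2\pi/3$ about $\pm\ee$. Lift each along the geodesics issuing from its centre, joining the centres by a meridian. The two sections glue, since the overlap is connected when $n\geq3$.

Let $\ell_*$ be the limit, as $R\to\infty$, of the infimum of $\ell$ over $R$-minimal points. It is finite by Lemma~\ref{min}. Choose a minimal sequence with $\ell(y_j)\to\ell_*$, and non-liftable paths $c_j$ from $\ee$ whose lengths tend to $\ell_*$. We may assume that the $c_j$ converge uniformly to a path $c$. Two cases can occur.

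\smallskip\noindent(1) \emph{$\ell_*=\pi/2$.} Each $c_j$ leaves $H$, so $c$ is a quarter of a great circle, from $\ee$ to a point $r\in\partial H$ with $|r|=1$. Let $B_\eps=B(r+(2-\eps)\ee,2)$ for $0\leq\eps\leq1$. These balls contain $B(\ee,\frac14)$, we have $B_0\subset H$, and $H\cup B_\eps$ increases with $\eps$.

For fixed $\eps>0$ and large $j$, $B_\eps$ does not lift at $y_j$, because $c_j\subset H\cup B_\eps$. The largest $\eps_j$ for which $B_{\eps_j}$ lifts at $y_j$ thus tends to $0$. The section over $B_{\eps_j}$ has an obstruction $r_j$, which lies outside $H$ by $(*)$. So $r_j\to r$, contradicting Lemma~\ref{third}.

\smallskip\noindent(2) \emph{$\ell_*>\pi/2$.} Fix $\pi/2<\ell'<\ell''<\min(\ell_*,\pi)$. For large $j$, the set $E=\{d(\ee,\cdot)<\ell''\}$ lifts at $y_j$, along radial geodesics. Let $w_j$ be the first point of $c_j$ at distance $\ell'$ from $\ee$. We may assume that $w_j\to w$.

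Let $b$ be a zero of $v$ near $\ee$, and take $b_j,y'_j$ from Lemma~\ref{move}. Go from $b_j$ to $w_j$ by a geodesic, which stays in $E$, and then follow the rest of $c_j$. This path cannot be lifted from $y'_j$. Since $M_j$ tends to an isometry of $h$,
\[ \ell_*\leq\liminf\ell(y'_j)\leq d(b,w)+\ell_*-\ell' . \]
So the function $G=d(\cdot,w)^4$, which is smooth near $\ee$, satisfies $G\geq G(\ee)$ at all zeros of $v$ near $\ee$.

Let $\mathcal L\psi$ be the sum of $\partial_t^2\psi$ and the least eigenvalue of the Hessian of $\psi$ along $\SS^{n-1}$. First-order perturbation of the eigenvalues $(-\frac12,\frac12,\dots,\frac12)$ shows that $A[\eps\psi]$ has
\[ \lambda_1+\lambda_n=-\eps\mathcal L\psi+O(\eps^2). \]
For large $Q$, the function $\psi_0=e^{-Q(G-G(\ee))}-1$ satisfies $\mathcal L\psi_0(\ee)>0$. If $t(w)\neq0$, this is because the term $Q^2(\partial_tG)^2$ dominates. If $t(w)=0$, then $\partial_t^2\psi_0(\ee)=0$, and the spherical eigenvalues are $Q^2G_\alpha^2-QG_{\alpha\alpha}$ and $-QG_\alpha\cot\alpha$. Both are positive, as $\alpha=\ell'\in(\pi/2,\pi)$.

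Take $\psi=\psi_0-\kappa|z-\ee|^2$ with $\kappa>0$ small, and a small closed ball $V$ about $\ee$ on which $\mathcal L\psi>0$. We have $\psi<0$ at the zeros of $v$ on $\partial V$. So, for small $\eps$, the function $v-\eps\psi$ is positive on $\partial V$ and vanishes at $\ee$. Its interior minimum contradicts \eqref{visc} and \eqref{sum}. This proves (i).

\step{Quotients of the sphere and of Euclidean space} If $X$ is conformal to $\SS^n$, the deck group is a finite M\"obius group. It fixes a point of $\HH^{n+1}$, so $M$ is of type 2.

Assume (b), and let $X=(\R^n,e^{2u}|dz|^2)$ with nontrivial deck group. We show that $u$ is constant. A deck transformation $\gamma\neq\mathrm{id}$ is a similarity without fixed point. It is therefore a Euclidean isometry that translates along some line, and $u\circ\gamma=u$. Let $\rho=e^t$ be the distance to this line. The group generated by $\gamma$ acts cocompactly on each tube $\{\rho\leq R\}$.

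Suppose that $u$ does not attain its minimum. Then $\delta=\min_{\rho\leq1}u-u(z_1)>0$ for some $z_1$, and $t_1=t(z_1)>0$. Choose $a_0>0$ with $2a_0t_1<\min(1,\delta)$. For $0<c\leq1$, put
\[ v(t)=-c^{-1}\log(1-ca_0t),\qquad0\leq t<1/(ca_0). \]
Then $a=\dot v\geq a_0$, $\dot a=ca^2$, $v(0)=0$ and $v(t_1)<\delta$, and $v\to\infty$ at the end of the interval. Hence $u+v$ has an interior minimum, at which the eigenvalues \eqref{line} belong to $\Gamma$. They are proportional to
\[ (b+2c,\,-1,\,-b,\dots,-b),\qquad b=1-2/a\in[1-2/a_0,\,1]. \]
For $c=0$, none of these vectors is in $\Gamma$. This follows from \eqref{sum} if $|b|<1$, from (b) if $b\leq-1$, and from (a) if $b=1$. By compactness the same is true for small $c$, which is a contradiction.

So $u$ attains its minimum, and it is constant by the weak Harnack inequality \eqref{harn}. This proves (ii).

\step{Rigidity of the cylinder} Assume (c), and let $X=(\R\times\SS^{n-1},e^{2f}h)$. By Lemma~\ref{min}, we may normalize $\min f=0$. Suppose that $f\not\equiv0$. There is then a closed geodesic ball of radius $R<1$ on which $f$ vanishes at exactly one point $b$, lying on its boundary. Let $\rho$ be the distance to its centre, and let $V$ be a small closed ball about $b$.

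Consider $\psi=\Psi(R-\rho)$, with $\Psi(0)=0$, $0<y=\Psi'\leq1$ and $y'\geq0$. On $V$, twice the Schouten tensor of $e^{2\psi}h$ is at most
\[ \operatorname{diag}(-1,1,\dots,1)-2y'\,d\rho\otimes d\rho+C_1y\,I , \]
for a constant $C_1$ depending on $V$. With $\zeta=C_1y$, this form has eigenvalues
\[ (-1-x_1+\zeta,\ 1-x_2+\zeta,\ 1+\zeta,\dots,1+\zeta),\qquad x_i\geq0,\quad x_1+x_2=2y'. \]
Suppose that $y,y'$ are small and that this vector is in $\Gamma$. Then $x_1\leq2\zeta$ by \eqref{sum}. Dividing by $1+\zeta$ shows that $(-1+2\zeta,1-x_2/2,1,\dots,1)\in\Gamma$, so $x_2\leq2\omega(2\zeta)$. Thus
\begin{equation}\label{osg}
A[\psi]\in\Gamma\quad\Longrightarrow\quad y'\leq C_1y+\omega(2C_1y).
\end{equation}

Now let $y$ solve $y'=\Theta(y)$, where $\Theta(y)=4C_1y+\int_1^2\omega(2C_1ys)\,ds$. This function is continuous, and
\[ C_1y+\omega(2C_1y)<\Theta(y)\leq4C_1y+\omega(4C_1y). \]
By (c), $\int_0dy/\Theta=\infty$ and $\Theta(0^+)=0$. So, as $y(0)\to0^+$, the solution exists and is positive on $[-1,1]$, and $y,y'\to0$ uniformly. For small $y(0)$, the function $f-\psi$ is positive on $\partial V$ and vanishes at $b$. Its interior minimum contradicts \eqref{osg}. Hence $f$ is constant and $M$ is of type 3. The four types are clearly exclusive, and the proof of Theorem~\ref{B} is complete.\qed

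\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theo}{0}\setcounter{equation}{0}

It remains to prove the estimate behind \eqref{reach}. It is in the spirit of the theorems of Huber \cite{Hu} and Lewis--Rossi--Weitsman \cite{LRW} on subharmonic functions along paths.

\begin{prop}\label{local}
Let $0<r\leq\frac12$, and let $e^{2u}|dz|^2$ be a smooth metric on $B(\ee,r)$ with $\lambda_1+\lambda_n\geq0$ and $u(\ee)=0$. Let $d$ be the distance from $\ee$ for this metric. If $u\geq-2$ on $\{d<1\}$, then $d<1$ on $B(\ee,r_0)$, where $r_0\in(0,r)$ depends only on $n$ and $r$.
\end{prop}

Let $\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of the Euclidean Hessian of $u$. Call $u$ a \emph{supersolution} if $\mu_1+\mu_n\leq0$. Adding $du\otimes du$ to a symmetric form raises the sum of its extreme eigenvalues by at most $|du|^2$. So, by \eqref{conf}, the function $u$ of the proposition is a supersolution.

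Supersolutions have two useful properties. First, $m(z,s)=\min_{\bar B(z,s)}u$ is a nonincreasing concave function of $\log s$. Indeed, the functions $\psi=a+b\log|\cdot-z|$ have $\mu_1+\mu_n=0$, so $u-\psi-\eps|\cdot|^2$ has no interior minimum in an annulus about $z$. The same holds in a ball when $b=0$.

Second, $(n-1)\mu_1+\mu_2+\dots+\mu_n\leq0$. Hence $a^{ij}\partial_{ij}u\leq0$ for a measurable matrix field with $I\leq(a^{ij})\leq(n-1)I$. The Krylov--Safonov weak Harnack inequality \cite[Theorem 9.22]{GT} then gives $p,C>0$, depending only on $n$, such that
\begin{equation}\label{harn}
\Big(\frac1{|B(z,s)|}\int_{B(z,s)}u^p\Big)^{1/p}\leq C\inf_{B(z,s)}u\qquad\text{if $u\geq0$ on }B(z,2s).
\end{equation}
Below, $d_u$ denotes the distance of $e^{2u}|dz|^2$.

\begin{lem}\label{JN}
There is $N=N(n)$ with the following property. If $u\geq0$ is a supersolution on $B(x,\rho)$ and $r=\rho\,e^{-N(1+u(x))}$, then $d_u(x,y)\leq Cre^{u(x)}$ on $\bar B(x,r)$.
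\end{lem}

\begin{proof}
We follow the John--Nirenberg argument. Take $x=0$ and $\rho=1$, and let $Q_0=[-r,r]^n$ and $R=2\sqrt n\,r$. For $z\in Q_0$, we have $m(z,R)\leq u(0)$ and $m(z,\frac12)\geq0$. By concavity, for $s\leq R$ and $N$ large,
\[ m(z,s/2)-m(z,s)\leq\frac{u(0)\log2}{\log(1/2R)}\leq\frac2N . \]
Define $\eta$ by $e^{(n+1)\eta}=3/2$. Let $Q\subset Q_0$ be a closed dyadic cube with centre $z$ and diameter $s$. Applying \eqref{harn} to $u-m(z,s)$ gives, for $N$ large,
\[ |\{u>\min\nolimits_Qu+\eta\}\cap Q|\leq2^{-n-1}|Q| . \]
The set $E_j=\{u>u(0)+j\eta\}\cap Q_0$ is the union of its maximal dyadic cubes $Q$, and none of them is $Q_0$. The parent of such a $Q$ contains a point outside $E_j$, so $|E_{j+1}\cap Q|\leq|Q|/2$. Hence $|E_j|\leq2^{-j}|Q_0|$, and $\int_{Q_0}e^{(n+1)(u-u(0))}\leq C|Q_0|$. The gradient of $d_u(0,\cdot)$ is at most $e^u$, and Morrey's inequality concludes the proof.
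\end{proof}

\begin{lem}\label{bdry}
Let $u\geq0$ be a bounded supersolution on an open set $U$ of diameter at most $\frac12$. Let $\rho$ and $\delta$ be the distances to $\partial U$ for the metrics $|dz|^2$ and $e^{2u}|dz|^2$. Then $\delta\leq C\rho^{1/2}e^{(N+1)u}$.
\end{lem}

\begin{proof}
The function $\psi(s)=\frac12\log s-s^{1/2}$ increases on $(0,1]$, and $\psi''+\psi'/s=-\frac14s^{-3/2}$. Put $\Phi=(N+1)u+\psi(\rho)-\log\delta$. Since $u$ is bounded, $\delta/\rho$ is bounded, and $\Phi\to+\infty$ at $\partial U$. So $\Phi$ has a minimum, at a point $x$. It suffices to show that $\Phi(x)\geq-C$.

Let $z\in\partial U$ be nearest to $x$, put $\kappa=\rho(x)^{-3/2}/50$, and take $r\leq\rho(x)/2$ from Lemma~\ref{JN}. The function
\[ y\longmapsto(N+1)u(y)+\psi(|y-z|)+\kappa|y-x|^2 \]
has no local minimum in $B(x,r)$. Indeed, at such a point we would have
\[ (N+1)(\mu_1+\mu_n)\geq\tfrac14\big(\tfrac32\rho(x)\big)^{-3/2}-4\kappa>0 . \]
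So its value at some $y\in\partial B(x,r)$ is at most its value at $x$. As $\rho(y)\leq|y-z|$ and $\Phi(y)\geq\Phi(x)$, we get $\delta(y)\leq e^{-\kappa r^2}\delta(x)$. Since $\kappa r^2\leq1$, Lemma~\ref{JN} now gives
\[ \tfrac12\kappa r^2\delta(x)\leq\delta(x)-\delta(y)\leq Cre^{u(x)} . \]
Thus $\delta(x)\leq C\rho(x)^{1/2}e^{(N+1)u(x)}$, that is, $\Phi(x)\geq-C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $U=\{d<e^{-2}r/2\}$. Since $u\geq-2$ on $U$, we have $U\subset B(\ee,r/2)$. Apply Lemma~\ref{bdry} to $u+2$ on $U$. Here $\delta(\ee)\geq r/2$, so $\rho(\ee)\geq r^2/C$. Hence $U$ contains $B(\ee,r^2/C)$.
\end{proof}

\begin{thebibliography}{LRW}
\bibitem[CH]{CH} G.~Carron and M.~Herzlich, \emph{Conformally flat manifolds with nonnegative Ricci curvature}, Compos. Math. \textbf{142} (2006), 798--810.
\bibitem[CLL]{CLL} B.~Chu, Y.Y.~Li and Z.~Li, \emph{Liouville theorems for conformally invariant fully nonlinear equations. I}, arXiv:2311.07542.
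\bibitem[De]{De} J.~Deng, \emph{Cohn--Vossen-type inequalities for three-manifolds and locally conformally flat manifolds}, arXiv:2606.01368.
\bibitem[Ek]{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.
\bibitem[GT]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[GVW]{GVW} P.~Guan, J.~Viaclovsky and G.~Wang, \emph{Some properties of the Schouten tensor and applications to conformal geometry}, Trans. Amer. Math. Soc. \textbf{355} (2003), 925--933.
\bibitem[HL]{HL} M.~Hsiao and M.-C.~Lee, \emph{Gap theorem on locally conformally flat manifold}, arXiv:2504.08189.
\bibitem[Hu]{Hu} A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.
\bibitem[KP]{KP} R.~Kulkarni and U.~Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.
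\bibitem[LRW]{LRW} J.~Lewis, J.~Rossi and A.~Weitsman, \emph{On the growth of subharmonic functions along paths}, Ark. Mat. \textbf{22} (1984), 109--119.
\bibitem[Ma]{Ma} S.~Ma, \emph{Cohn-Vossen theory for locally conformally flat manifolds}, arXiv:2606.13979.
\bibitem[MQ]{MQ} S.~Ma and J.~Qing, \emph{On $n$-superharmonic functions and some geometric applications}, arXiv:1810.10561.
\bibitem[No]{No} M.-H.~Noronha, \emph{Some compact conformally flat manifolds with non-negative scalar curvature}, Geom. Dedicata \textbf{47} (1993), 255--268.
\bibitem[SY]{SY} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.
\bibitem[Zh]{Zhu} S.~Zhu, \emph{The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature}, Pacific J. Math. \textbf{163} (1994), 189--199.
\end{thebibliography}

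\end{document}
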